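\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Edge}{Edge}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\id}{id}
\def\kk{\mathbf k}
\def\Z{\mathbb Z}
\def\QQ{\mathbb Q}
\def\S{\mathbb S}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\E{\mathcal E}
\def\G{\mathcal G}
\def\O{\mathcal O}
\def\P{\mathcal P}
\def\F{\mathsf F}
\def\M{\mathsf M}
\def\D{\mathbf D}
\def\BV{\mathsf{BV}}
\def\bv{\mathsf{bv}}
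\newcommand{\Ass}{\mathcal{A}\!\mathit{ss}}
\newcommand{\Comm}{\mathcal{C}\!\mathit{om}}
\newcommand{\Lie}{\mathcal{L}\!\mathit{ie}}

\begin{document}

\title{Feynman diagrams and minimal models in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chuang and Lazarev constructed minimal models for algebras over the Feynman transform of a modular operad $\P$ in characteristic zero. We extend their theorem and their Feynman graph formula to any commutative ground ring, under a projectivity condition on $\P$, and show that the extension is sharp. Over a ring containing $1/2$ the theorem holds through genus $g$ for all $\P$ if and only if $(g+1)!$ is invertible; otherwise it fails for a quantum $L_\infty$-algebra of rank four. Over a field of odd characteristic, for $\P$ with zero differential and a nonzero binary operation, it holds in all genera without vacuum terms if and only if each $\P((g,n))$ is projective over $\S_{n-1}$. We also show that the optimal denominator of the genus $g$ part of a minimal model is the Minkowski number of $GL_g(\Z)$.
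\end{abstract}

\maketitle

\section{introduction}
Minimal models of $A_\infty$-algebras go back to Kadeishvili \cite{Kad}, and their description by sums over trees is found in \cite{Mer,KS}. Chuang and Lazarev \cite{CL} explained these sums by means of the $\BV$-resolution of an operad and extended them to modular operads. They proved that, over a field of characteristic zero, an algebra over a Feynman transform $\F\P$ is homotopy equivalent to a minimal one whose structure maps are sums over stable graphs \cite[Theorem 5.3, Corollary 5.8]{CL}. We call the existence of such an equivalent minimal algebra the \emph{minimal model theorem} for $\P$.

For ordinary operads there is now a transfer theory in positive characteristic \cite{LR}, and there is an abstract transfer theorem for cofibrant props \cite{Fre}. The later work on sums over graphs that we know of remains in characteristic zero: see \cite{Bar2} for modular operads, \cite{BM,DJP} for quantum $L_\infty$-algebras and \cite{HLV} for properads. In the modular case the difficulty is that a graph with labelled legs, unlike a tree, can have automorphisms.

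The aim of this paper is to find the exact range of validity of the modular theorem. We first prove it over an arbitrary commutative ring $\kk$, with an explicit formula, for all $\P$ that are \emph{graph-projective} (Theorem \ref{main}). The proof follows the method of \cite{CL}. If vacuum terms, i.e.\ components with no legs, are omitted, then every modular operad has a resolution to which this theorem applies in all genera (Corollary \ref{resolution}).

Most of the work goes into two converses. They rule out all minimal models, and not only those given by a formula. The first concerns the ring. \emph{If $1/2\in\kk$, then the minimal model theorem holds through genus $g$ for all $\P$ if and only if $(g+1)!$ is invertible in $\kk$}, and the same condition is necessary for quantum $L_\infty$-algebras alone (Theorem \ref{threshold}). The second concerns the operad. \emph{Let $\kk$ be a field of odd characteristic, and let $\P$ have zero differential and $\P((0,3))\neq0$. Without vacuum terms, the theorem holds for $\P$ in all genera if and only if each $\P((g,n))$ is a projective $\S_{n-1}$-module; with vacuum terms it always fails} (Theorem \ref{necessity}). The counterexamples are constructed for untwisted $\P$. We do not know whether the condition $\P((0,3))\ne0$ can be dropped from the criterion.

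\subsection{Minimal models for quantum $L_\infty$-algebras}\label{qL}
One example shows what happens. Let $V$ be a complex with an odd symmetric inner product. A quantum $L_\infty$-structure on $V$ consists of even symmetric tensors $S_{g,n}\in V^{\otimes n}$ satisfying the master equation
\begin{equation}\label{QME}
(d+\Delta)S+\tfrac12\{S,S\}=0.
\end{equation}
Here the bracket contracts two tensors along one edge, while $\Delta$ contracts a tensor with itself and raises $g$ by one.

Let $V$ have even basis vectors $y,u$ and odd basis vectors $\eta,u^\vee$, with $d\eta=y$, $du=du^\vee=0$, and let the only nonzero products be $\langle\eta,y\rangle=\langle u^\vee,u\rangle=1$. For an odd prime $p$ put $S_{0,p}=y^{\otimes p}$, let $S_{0,p+1}$ be the sum of the $p+1$ rearrangements of $y^{\otimes p}\otimes u$, and set all other tensors to zero. This solves (\ref{QME}), since $y$ and $u$ are orthogonal isotropic cycles. In the Feynman sum, the graph with one leg and two vertices joined by $p$ edges contributes $\pm u/p!$. This graph has genus $p-1$. We shall see that in characteristic $p$ the numerator of this fraction is a homotopy invariant, and that the invariant vanishes on every algebra with zero differential for which it is defined.

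\subsection{Notation and conventions}
The ground ring $\kk$ is commutative, `dg' stands for `differential $\Z/2$-graded', and the Koszul sign rule is in force. Our reference for modular operads is \cite{GeK}.

A \emph{type} is a pair $(g,n)$ of positive \emph{weight} $2g-2+n$. A \emph{graph} is a connected stable graph with numbered legs, and $\Aut(G)$ consists of the automorphisms fixing the legs. The weight of a graph is the sum of the weights of its vertices. For $0\le g\le\infty$ let $\Lambda_g$ be the set of types of genus at most $g$, and $\Lambda_g^+$ the subset with $n\ge1$. We call these sets \emph{ranges}. If the type of a graph lies in a range, so do the types of its vertices. Thus everything below makes sense with types restricted to a fixed range. The subgroup $\S_{n-1}\subset\S_n$ is the stabilizer of the last leg.

To treat twistings uniformly, fix a free module $\ell$ of rank one, even or odd, with an involution $\pm1$. For a stable $\S$-module $M$ put
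\[
M[G]=\bigotimes_{v}M((v))\otimes\ell^{\otimes\Edge(G)},
\]
where $v$ runs over the vertices and the reversal of an edge acts by the involution. A modular operad twisted by $\ell$ is an algebra over the monad $M\mapsto\bigoplus_GM[G]_{\Aut(G)}$. Up to suspension this covers the twistings of \cite{CL}. An inner product on a dg module $V$ is an invariant even chain map $\ell\otimes V\otimes V\to\kk$. It defines the modular operad $\E(V)$ with components $V^{\otimes n}$, and an $\O$-algebra is a map $\O\to\E(V)$. Our positive results need no finiteness or nondegeneracy assumption on $V$. In all our counterexamples $V$ is free of finite rank and the inner product is unimodular.

Let $J$ be the commutative dg algebra with basis $1,t,s$, where $s$ is odd and
\[
t^2=t,\qquad s^2=st=0,\qquad ds=1-t .
\]
A \emph{Hodge decomposition} of $V$ in the sense of \cite{CL} is a dg $J$-module structure in which $s$ and $t$ are graded self-adjoint. It is \emph{canonical} if $d$ vanishes on $\im t$, and then we identify $\im t$ with $H(V)$.

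Section \ref{resolutions} sets up sums over graphs and the $\BV$-resolution over a ring, and Section \ref{construction} constructs minimal models. The two converses occupy Sections \ref{critical} and \ref{converse}. Section \ref{denominators} determines the denominators of the rational formula.

\section{Resolutions of modular operads}\label{resolutions}
\subsection{Sums over graphs}
A graded module $M$ over a finite group $K$ is \emph{weakly projective} if $\sum_{a\in K}a\theta a^{-1}=\id$ for some even $\kk$-linear $\theta:M\to M$; see \cite[Chapter XII]{CE}. Differentials are ignored in this definition. Equivalently, $M$ is a summand of a module induced from the trivial group. The property is preserved by restriction, induction, tensor product with any module, and coinvariants under a normal subgroup. It is automatic if $|K|$ is invertible, and over a field it means projectivity. It implies that the norm $N:M_K\to M^K$ is bijective, with inverse induced by $\theta$.

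Let $M$ be a functor on a finite groupoid $\G$ such that each $M(G)$ is weakly projective over $\Aut(G)$. For a family $m_G\in M(G)$ compatible with isomorphisms, put
\[
\int_{G\in\G}m_G=\sum_{[G]}N^{-1}(m_G)\ \in\ \bigoplus_{[G]}M(G)_{\Aut(G)}.
\]
Over $\QQ$ this is the usual sum weighted by $1/|\Aut(G)|$. The integral is natural in $M$ and multiplicative for products of groupoids.

\begin{lem}\label{fubini}
Let $\G\to\mathcal H$ be a functor of finite groupoids, with homotopy fibres $\G_H$. The colimit of $M$ over $\G_H$ is weakly projective over $\Aut(H)$, and $\int_\G=\int_{H\in\mathcal H}\int_{\G_H}$.
\end{lem}
\begin{proof}
It suffices to treat a surjection and an injection of groups. For $K\to K/K'$ the colimit is $M_{K'}$, and the norm of $K$ is the composite of the norms of $K'$ and $K/K'$. For an injection the fibre is discrete and the colimit is the induced module. The two norms then correspond under the Shapiro isomorphisms.
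\end{proof}

\begin{defi}
A stable $\S$-module $M$ is \emph{graph-projective} in a given range if $M[G]$ is weakly projective over $\Aut(G)$ for every graph $G$ with type in that range.
\end{defi}

If $M$ is graph-projective, then so is the $\S$-module of $M$-decorated graphs, with edges labelled by any fixed module. To see this, apply Lemma \ref{fubini} to the functor that takes a graph with a chosen set of edges to the graph obtained by contracting them.

The next two lemmas supply examples. Minkowski \cite{Min} proved that the order of a finite subgroup of $GL_g(\Z)$ divides
\[
\M_g=\prod_{p\ \mathrm{prime}}p^{\sum_{i\ge0}\lfloor g/(p^i(p-1))\rfloor}.
\]
The prime factors of $\M_g$ are the primes $p\le g+1$.

\begin{lem}\label{mink}
If $G$ has genus $g$, then $|\Aut(G)|$ divides $\M_g$. If some vertex has positive genus, it divides $\M_{g-1}$.
\end{lem}
\begin{proof}
Form $G'$ by attaching $g(v)$ numbered oriented loops at each vertex $v$. The group $\Aut(G)$ acts on $H_1(G')\cong\Z^g$, and we recall why the action is faithful. If $\alpha$ acts trivially, its fixed set $F$ has Euler characteristic $1-g$ by the Lefschetz formula. The set $F$ is nonempty, because either there is a leg or $g\ge2$. So $F$ is connected with $b_1(F)=g$, and $G'$ is obtained from $F$ by attaching trees. By stability, a free end of such a tree would be the end of a leg, which lies in $F$. Hence $\alpha=1$.

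If loops were attached, their sum is a nonzero invariant class. The group then acts faithfully on a quotient lattice of rank $g-1$.
\end{proof}

\begin{lem}\label{chain}
Let $K$ be a group of automorphisms of $G$ that fixes one leg and may permute the others. Suppose that $M((g,n))$ is weakly projective over $\S_{n-1}$ whenever $(g,n)$ is the type of a vertex of $G$. Then $M[G]$ is weakly projective over $K$.
\end{lem}
\begin{proof}
Order the vertices $v_1,\dots,v_r$ so that $v_1$ carries the fixed leg and every later vertex is adjacent to an earlier one. Let $K_i\subset K$ fix all half-edges at $v_1,\dots,v_i$, so that $K_0=K$ and $K_r=1$. The group $K_{i-1}$ fixes a half-edge at $v_i$, and $K_{i-1}/K_i$ acts faithfully on the others. Choose an operator $\theta_i$ on $M((v_i))$ exhibiting weak projectivity over $K_{i-1}/K_i$. The operator $\Theta_i=\theta_1\otimes\dots\otimes\theta_i\otimes\id$ commutes with $K_i$, and $\sum_{a\in K_{i-1}/K_i}a\Theta_ia^{-1}=\Theta_{i-1}$. Therefore $\sum_{a\in K}a\Theta_ra^{-1}=\id$.
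\end{proof}

\subsection{The Feynman transform and the $\BV$-resolution}
By a \emph{modular cooperad} we mean a stable $\S$-module $\C$ with even chain maps
\[
\Delta_G:\C((g,n))\to\C[G]\otimes(\kk s)^{\otimes\Edge(G)}
\]
for all graphs $G$ of type $(g,n)$, where $\kk s$ has zero differential. These maps are compatible with isomorphisms and renumbering of legs, are the identity on corollas, and are coassociative under substitution of graphs into vertices. The main example is $\C=\P^*$, where $\P$ is a modular operad twisted by $(\ell\otimes\kk s)^*$. The components of such a $\P$ are always assumed finitely generated and projective over $\kk$. Clearly $\P^*$ is graph-projective if and only if $\P$ is.

Write $\partial_e^a$ for the odd operator that replaces the label $s$ on an edge $e$ by $a\in\{1,t\}$. An edge labelled $1$ is an ordinary edge.

\begin{defi}
Suppose that $\C$ is graph-projective or that $1/2\in\kk$. The \emph{Feynman transform} $\F\C$ is the free modular operad on $\C$, with differential
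\begin{equation}\label{diff}
dx=d_\C x-\int_{G:\ \Edge(G)=\{e\}}\partial_e^1\Delta_Gx,\qquad x\in\C.
\end{equation}
We write $\F\P$ for $\F(\P^*)$.
\end{defi}

Graphs with at most two edges have $2$-groups of automorphisms, so integrals over them exist under either hypothesis. By Lemma \ref{fubini}, $d^2x$ is the integral of $(\partial^1_e\partial^1_{e'}+\partial^1_{e'}\partial^1_e)\Delta_Gx=0$ over the graphs with two edges $e,e'$.

\begin{example}\label{master}
Let $\P$ be untwisted, so that $\ell$ is odd with trivial involution, and let $1/2\in\kk$. By (\ref{diff}), an $\F\P$-algebra is a solution of (\ref{QME}) in even $\S_n$-invariant elements of the modular operad $\P\otimes\E(V)$; cf.\ \cite{Bar1}. The modular closure $\overline\Comm$ has all components equal to $\kk$ and gives quantum $L_\infty$-algebras. The modular closure $\overline\Ass$ gives quantum $A_\infty$-algebras. In genus $0$ and $1$ it has a basis of oriented discs and annuli, respectively, with $n$ numbered boundary points \cite{CL1,Dou}.
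\end{example}

For a modular operad $\O$, let $\BV\O$ be spanned by $\O$-decorated graphs whose edges and legs are labelled by elements of $J$, where an edge labelled $1$ is contracted in $\O$. Two legs are glued by multiplying their labels. Let $\bv\O$ be the suboperad in which every leg is labelled $t$. These are the constructions of \cite{CL1,CL}. They come with maps
\[
\bv\O\xrightarrow{\ i\ }\BV\O\xrightarrow{\ q\ }\O\xrightarrow{\ j\ }\BV\O,\qquad qj=\id .
\]
Here $i$ is the inclusion, $q$ sets $s=0$ and $t=1$, and $j$ labels the legs of a corolla by $1$.

\begin{prop}\label{qis}
If $\O$ is graph-projective, then $q$ and $qi$ are quasi-isomorphisms.
\end{prop}
\begin{proof}
Write $J=\kk\oplus I$, where $I$ is the contractible ideal spanned by $s$ and $1-t$. There is a decomposition of complexes
\[
\BV\O((g,n))=\bigoplus_G\bigl(\O[G]\otimes I^{\otimes\Edge(G)}\bigr)_{\Aut(G)}\otimes J^{\otimes n},
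\]
and the same holds for $\bv\O$ with $\kk t$ in place of $J$ on the legs. On the corolla summand both maps are homotopy equivalences.

Suppose that $G$ has an edge. Choose a contraction $b$ of $I^{\otimes\Edge(G)}$ that raises the number of factors $s$ by one, and an operator $\theta$ exhibiting weak projectivity of $\O[G]$. The operator $B=\sum_aa(\theta\otimes b)a^{-1}$ descends to coinvariants, and $[d,B]=\id+[d_\O,B]$. The last term raises the number of factors $s$, so it is nilpotent. Thus the summand has a null-homotopic automorphism and is contractible.
\end{proof}

\section{Main construction}\label{construction}
\begin{defi}
Two maps of modular operads are \emph{homotopy equivalent} if every functor that inverts quasi-isomorphisms takes them to the same morphism. Let $f:\O\to\E(V)$ be an algebra with a canonical Hodge decomposition. A \emph{minimal model} of $V$ is a map $\O\to\E(H(V))$ whose composite with the inclusion $\E(H(V))\subset\E(V)$ is homotopy equivalent to $f$. The \emph{minimal model theorem holds} for $\C$ in a given range if every $\F\C$-algebra with a canonical Hodge decomposition has a minimal model.
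\end{defi}

\begin{rem}
Over a field of characteristic zero, Feynman transforms are cofibrant and $\E(V)\otimes\kk[z,dz]$ is a path object, so this is the Sullivan homotopy used in \cite{CL}. In characteristic $p$ Sullivan homotopy carries no information: multiplying the structure maps of weight $w$ by $z^{pw}$ connects any algebra to the zero structure.
\end{rem}

A Hodge decomposition extends $f$ to a map $h:\BV\O\to\E(V)$ with $hj=f$: one applies $f$ at the vertices, lets the labels act on $V$, and contracts along the edges. For $\O=\F\C$ and a $\C$-decorated graph with edges labelled $s$, let $\zeta_V$ denote the value of $h$ after the legs are labelled $t$. This is the Feynman amplitude.

\begin{theorem}\label{main}
Let $\kk$ be any commutative ring and $\C$ a graph-projective modular cooperad. Every $\F\C$-algebra $V$ with a canonical Hodge decomposition has a minimal model, with structure maps
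\begin{equation}\label{formula}
m_{g,n}=\sum_G\zeta_V\circ N^{-1}\circ\Delta_G:\ \C((g,n))\to H(V)^{\otimes n},
\end{equation}
where the sum is over isomorphism classes of graphs of type $(g,n)$.
\end{theorem}
\begin{proof}
Put $\O=\F\C$. Then $\O$ is graph-projective, and $\BV\O$ consists of $\C$-decorated graphs with labels in $J$. Define a map of graded modular operads $\kappa:\O\to\bv\O$ on generators by
\[
\kappa(x)=\int_G\Delta_Gx,
\]
with all legs labelled $t$. We check that it commutes with the differentials.

The differential of $\kappa(x)$ has three parts. The first is $\kappa(d_\C x)$. The second comes from $J$ and equals $\int_G\sum_e(\partial_e^1-\partial_e^t)\Delta_Gx$. The third applies the last term of (\ref{diff}) at a vertex. Substitution identifies the groupoid of triples consisting of a graph, a vertex, and a one-edge graph to be inserted there with the groupoid of pairs $(G,e)$, where $e\in\Edge(G)$. By coassociativity and Lemma \ref{fubini}, the third part is $-\int_G\sum_e\partial_e^1\Delta_Gx$. Hence
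\[
d\kappa(x)=\kappa(d_\C x)-\int_{(G,e)}\partial_e^t\Delta_Gx .
\]
By contracting all edges other than $e$, we can also view a pair $(G,e)$ as a one-edge graph with a graph inserted at each vertex. Integrate over the inserted graphs first. Since glueing two legs labelled $t$ produces an edge labelled $t$, the right-hand side becomes $\kappa(dx)$.

The map $q$ kills every graph with an edge labelled $s$, so $qi\kappa=\id=qj$. By Proposition \ref{qis}, $i\kappa$ and $j$ are homotopy equivalent, and hence so are $hi\kappa$ and $hj=f$. The map $hi\kappa$ takes values in $\E(H(V))$ and is given on generators by (\ref{formula}).
\end{proof}

Lemmas \ref{mink} and \ref{chain} now give the following.

\begin{cor}\label{sufficient}
The minimal model theorem holds
\begin{enumerate}
\item in $\Lambda_g$ and $\Lambda_g^+$ for every $\C$, if $(g+1)!$ is invertible in $\kk$;
\item in $\Lambda_\infty^+$ over every ring, if each $\C((g,n))$ is weakly projective over $\S_{n-1}$.
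\end{enumerate}
\end{cor}

For ordinary operads one removes symmetries by tensoring with the Barratt--Eccles operad \cite{BF,LR}. The same device works here.

\begin{cor}\label{resolution}
In the range $\Lambda^+_\infty$, over any ring, every modular operad $\O$ admits a quasi-isomorphism $\F\C\to\O$ with $\C$ graph-projective. Thus every $\O$-algebra with a canonical Hodge decomposition has a minimal model as an $\F\C$-algebra.
\end{cor}
\begin{proof}
Isomorphism classes of graphs with the half-edges at each vertex totally ordered form a modular operad $X$ in sets. The group $\S_{n-1}$ acts freely on $X((g,n))$, because an automorphism that fixes a leg and preserves the orders is trivial. Let $E((g,n))$ be the normalized chains on the nerve of the contractible groupoid with objects $X((g,n))$. The shuffle map makes $E$ a modular operad, and $\O'=\O\otimes E\to\O$ is a quasi-isomorphism. By Lemma \ref{chain}, $\O'$ is graph-projective. So $\bv\O'\to\O'\to\O$ is a quasi-isomorphism.

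It remains to identify $\bv\O'$ with a Feynman transform, as in \cite{CL1}. Cutting the edges labelled $t$ shows that it is free on the graph-projective $\S$-module $\C$ of graphs with all edges labelled $s$. Let $d_\C$ be the differential of $\O'$ plus $\sum_e\partial^1_e$. The norm identifies $\C$ with compatible families $(x_G)$. Define $\Delta_{G'}$ by restricting a family to the graphs obtained from $G'$ by substitution. These maps are coassociative. They commute with $d_\C$, since $(d_\C x)_G$ is computed from $x_G$ and from the one-edge expansions of the vertices of $G$. The remaining part $-\sum_e\partial_e^t$ of the differential is the last term of (\ref{diff}), by the second description of the pairs $(G,e)$ in the proof of Theorem \ref{main}.
\end{proof}

\section{Homotopy invariants of operad maps and the critical genus}\label{critical}
In this section and the next, $1/2\in\kk$. In the counterexamples $\P$ is untwisted, with free components and zero differential, and we put $\C=\P^*$ and $\O=\F\P$. Let $\O^e$ be the span of the graphs with $e$ edges, so that $\O^0=\C$ and $d\O^e\subset\O^{e+1}$. If $L\subset V$ is an isotropic subcomplex, then any even equivariant maps from the $\C((g,n))$ to the cycles of $L^{\otimes n}$ define an $\O$-algebra. On this algebra $\O^e$ acts by zero for $e\geq1$.

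\subsection{A secondary operation}
Let $X_1,X_2,Z$ be functors from modular operads to complexes that preserve quasi-isomorphisms, with a natural chain map $X_1\otimes X_2\to Z$ written as a product. Let $x_i\in X_i(\O)$ be homogeneous cycles with $x_1x_2=0$. Reversing parities if necessary, we assume that the product and the $x_i$ are even. Suppose that $f:\O\to\A$ satisfies
\[
f(x_2)=d\xi\quad\text{for some odd }\xi,\qquad [f(x_1)]\cdot H(X_2(\A))=0 .
\]
Then we define $\omega(f)=[f(x_1)\xi]\in H(Z(\A))$.

\begin{lem}\label{secondary}
If $\omega(f)$ is defined and $f'$ is homotopy equivalent to $f$, then $\omega(f')$ is defined and equals $\omega(f)$.
\end{lem}
\begin{proof}
We use an elementary case of the argument of Goldman and Millson \cite{GM}. For a modular operad $\A$, consider triples $(z_1,z_2,w)$. Here the $z_i\in X_i(\A)$ are even cycles, and $w\in Z(\A)$ is odd, is taken modulo boundaries, and satisfies $dw=z_1z_2$. A pair of odd elements $a_i\in X_i(\A)$ sends this triple to
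\[
\bigl(z_1+da_1,\ z_2+da_2,\ w+a_1z_2+(z_1+da_1)a_2\bigr).
\]
This is a group action, since acting by $(a_1,a_2)$ and then $(b_1,b_2)$ differs from acting by their sum by the boundary $-d(b_1a_2)$. Let $T(\A)$ be the set of orbits.

The fibre of $T(\A)$ over $([z_1],[z_2])$ is empty if $[z_1][z_2]\ne0$. Otherwise it is a torsor under the odd part of
\[
H(Z)\big/\bigl(H(X_1)[z_2]+[z_1]H(X_2)\bigr).
\]
Hence $T$ inverts quasi-isomorphisms, and $T(f)=T(f')$. Finally, $T(f)$ takes $(x_1,x_2,0)$ to the orbit of $(f(x_1),0,-f(x_1)\xi)$. The denominator above vanishes for this orbit, so the orbit determines $\omega(f)$.
\end{proof}

Let $p$ be an odd prime and $\Z_p\subset\S_p$ the cyclic group generated by the standard $p$-cycle. Write $C^*(M)=\Hom_{\Z_p}(W,M)$, where $W$ is the periodic free resolution. This functor preserves quasi-isomorphisms. For even $r$, let $\upsilon_r\in C^r(\kk)$ be the standard cocycle; if $r>0$ it generates $H^r(\Z_p;\kk)=\kk/p$. The next calculation is the one that underlies the Steenrod operations, cf.\ \cite{May}.

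\begin{lem}\label{power}
Let $D$ have basis $\eta$ and $y=d\eta$, of either parity, and let $r\ge0$ be even. Then $\upsilon_ry^{\otimes p}=d(\xi_1+\dots+\xi_p)$ in $C^*(D^{\otimes p})$, where $\xi_e$ has cochain degree $r+e-1$ and its values contain $e$ factors $\eta$. Moreover $\xi_p=\upsilon'\eta^{\otimes p}$, where $\upsilon'$ generates $H^{r+p-1}(\Z_p;\kk)$.
\end{lem}
\begin{proof}
Grading by the number of factors $\eta$ gives an exact sequence $0\to D_p\to\dots\to D_0\to0$. Its two ends are trivial modules of rank one and its other terms are free. Successive lifting produces the $\xi_e$. Up to sign, $\upsilon'$ is the image of $\upsilon_r$ under the iterated connecting homomorphism. This homomorphism is surjective because the middle terms are free.
\end{proof}

\subsection{The critical genus}
\begin{prop}\label{theta}
Let $p$ be an odd prime not invertible in $\kk$, let $g\ge0$ and $n\in\{0,1\}$, and let $\S_p$ act on the first $p$ legs. Suppose that in each of the types $(g,p+n)$ and $(0,p)$:
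\begin{enumerate}
\item[(a)] there are even elements $\pi\in\P^{\S_p}$ and $c\in\C^{\Z_p}$ with $c(\pi)=1$;
\item[(b)] $\O^e$ is a free $\kk[\Z_p]$-module for all $e\ge1$.
\end{enumerate}
Then the minimal model theorem fails for $\P$ in every range containing $(g+p-1,n)$.
\end{prop}
\begin{proof}
Use subscripts $1,2$ for the two types, with the same data if they coincide. Let $V$ be the complex of Section \ref{qL}, with $sy=\eta$ and with $t$ the projection onto the span of $u,u^\vee$. Define $f:\O\to\E(V)$ by two tensors: $\pi_2\otimes y^{\otimes p}$, and the sum of the translates of $\pi_1\otimes y^{\otimes p}\otimes u^{\otimes n}$ over $\S_{p+n}/\S_p$. This is an algebra because $y,u$ span an isotropic space of cycles. We have $f(c_2)=y^{\otimes p}$. Also $f(c_1)$ is $y^{\otimes p}\otimes u^{\otimes n}$ plus terms with $u$ in one of the first $p$ places.

Choose an even $r$ greater than the number of edges of any graph of either type, and put $R=2r+p-1$. Set
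\[
X_1(\A)=C^*\bigl(\A((g,p+n))\bigr),\qquad X_2(\A)=C^*\bigl(\A((0,p))\bigr).
\]
Let $Z(\A)$ be the part of $C^*(\A((g+p-1,n)))$ in cochain degrees $R-1$ and $R$, for the trivial action. It is a direct summand, since the group differential is alternately $0$ and $p$. Glueing the first $p$ legs of two elements in pairs is $\Z_p$-invariant, because a $p$-cycle is an even permutation. The cup product, followed by this glueing and the projection to $Z$, defines $X_1\otimes X_2\to Z$.

We extend $x_i^0=\upsilon_rc_i$ to a cycle $x_i=\sum_ex_i^e\in X_i(\O)$, where $x_i^e$ has cochain degree $r-e$ and values in $\O^e$. This can be done inductively: $d_\O x_i^e$ is a group cocycle of positive degree with values in a free module, and hence a coboundary. Since $2r<R-1$, we have $x_1x_2=0$.

Both $f(x_i)=\upsilon_rf(c_i)$ are killed by the projection to tensors in $H(V)$, so both are exact. Take the primitive of $f(x_2)$ given by Lemma \ref{power}. Only its last component pairs nontrivially with $f(c_1)$, so
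\[
\omega(f)=\pm[\upsilon_r\cup\upsilon']\,u^{\otimes n}.
\]
This is nonzero, since $\upsilon_r\cup\upsilon'$ generates $H^R(\Z_p;\kk)=\kk/p\neq0$.

Suppose that $f'$ is a minimal model. By Lemma \ref{secondary}, $f'(x_2)$ is exact, and so it is exact in $X_2(\E(H(V)))$. In this complex the differential raises cochain degree by exactly one. So $f'(x_2)$ has a primitive in degrees less than $r$. Its product with $f'(x_1)$ lies in degrees less than $2r$ and vanishes in $Z$. Thus $\omega(f')=0$, contradicting Lemma \ref{secondary}.
\end{proof}

\begin{theorem}\label{threshold}
Let $\kk$ be a commutative ring containing $1/2$, and let $g\ge0$. The following are equivalent:
\begin{enumerate}
\item $(g+1)!$ is invertible in $\kk$;
\item the minimal model theorem holds in $\Lambda_g$ for every modular cooperad;
\item it holds in $\Lambda_g$ for quantum $L_\infty$-algebras;
\item it holds in $\Lambda_g^+$ for quantum $L_\infty$-algebras;
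\item it holds in $\Lambda_g$ for quantum $A_\infty$-algebras.
\end{enumerate}
For quantum $A_\infty$-algebras in $\Lambda_g^+$, the theorem holds if and only if $g!$ is invertible.
\end{theorem}
\begin{proof}
By Corollary \ref{sufficient}, (1) implies the other conditions. For the converses let $p$ be an odd prime not invertible in $\kk$.

Condition (b) holds in types $(0,p)$ and $(0,p+1)$ for every $\P$. Indeed, a tree of such a type has fewer than $p$ edges. If the $p$-cycle preserved its isomorphism class, it would preserve the partition of the legs given by each edge. But no invariant partition into two parts has both parts of size at least two. So $\Z_p$ freely permutes the trees that have an edge.

Condition (a) is clear for $\overline\Comm$. For $\overline\Ass$ in type $(0,p)$, take $\pi$ to be the sum of all discs and $c$ the coefficient of the disc with the standard cyclic order. Proposition \ref{theta} gives failure in type $(p-1,1)$ for $\overline\Comm$ and in type $(p-1,0)$ for $\overline\Ass$. This proves the equivalence of (1)--(5).

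Now consider $\overline\Ass$ in $\Lambda_g^+$. If $g!$ is invertible, then $\overline\Ass$ is graph-projective in this range. For graphs with a vertex of positive genus this follows from Lemma \ref{mink}. For the others it follows from Lemma \ref{chain}, since $\S_{n-1}$ acts freely on cyclic orders.

Conversely, we apply Proposition \ref{theta} with first type $(1,p+1)$, which gives failure in type $(p,1)$. For (a), take the sum of the annuli with the first $p$ points on one circle and the last point on the other, and the coefficient of the standard cyclic order. For (b), suppose that a graph decorated by basis elements has an automorphism inducing a generator of $\Z_p$ on the legs. We may assume that its order is a power of $p$. Walking from the fixed leg, we reach a vertex with a fixed half-edge and at least $p$ moved ones. This vertex is not a disc, so it has weight at least $p+1$ and genus one. It is therefore the whole graph. Thus $\Z_p$ permutes a basis of $\O^e$ freely, up to sign, for $e\ge1$.
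\end{proof}

A minimal model induces on $H(V)$ the same $H(\O)$-algebra structure as $V$ does. Even this much weaker property can be unattainable in genus $p-1$. So the critical genus does not depend on our choice of equivalence.

\begin{prop}
Let $\kk$ be a field of odd characteristic $p$, and let $\P$ be the quotient of $\overline\Comm$ by its components of genus at least $p-1$. In the range $\Lambda_{p-1}^+$ there is an $\F\P$-algebra $V$ such that the action of $H(\F\P)$ on $H(V)$ comes from no $\F\P$-structure on $H(V)$.
\end{prop}
\begin{proof}
Let $V$ have even basis vectors $y,\bar y,b^\vee$ and odd basis vectors $\eta,\bar\eta,b$ dual to them, with $d\eta=\bar y$, $d\bar\eta=y$ and $db=db^\vee=0$. Multiply symmetric tensors by the shuffle product, write $y^{(i)}=y^{\otimes i}$, and record the genus by powers of $\hbar$. Put
\[
S=y^{(p)}+b\eta\bar y^{(p-1)}+\sum_{i=1}^{p-1}a_i\hbar^{p-1-i}\,b\bar\eta\,y^{(i-1)}\bar y^{(i)},\qquad w_i=b\,y^{(i)}\bar y^{(i)} .
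\]
The first two terms are killed by $\Delta$, and also by $d$ because $p=0$. Their bracket is $\pm w_{p-1}$, and all other brackets vanish. The operators $d$ and $\Delta$ take $b\bar\eta y^{(i-1)}\bar y^{(i)}$ to $\pm iw_i$ and $\pm\hbar w_{i-1}$. So there are nonzero $a_{p-1},\dots,a_1$ for which the left side of (\ref{QME}) equals $\pm a_1\hbar^{p-1}b$. Then $S$ defines an $\F\P$-algebra.

The differential of the generator of $\F\overline\Comm$ of type $(p-1,1)$ is a cycle $z$ in the suboperad $\F\P$. It is a sum of one-edge graphs, and it acts as $\pm a_1b\neq0$ in $H(V)$. But $H(V)$ is spanned by $b$ and $b^\vee$, so its even symmetric tensors are multiples of powers of the isotropic vector $b^\vee$. Hence $z$ acts by zero in every $\F\P$-structure on $H(V)$.
\end{proof}

\section{Necessity of projectivity}\label{converse}
\begin{theorem}\label{necessity}
Let $\kk$ be a field of odd characteristic $p$. Let $\P$ be an untwisted modular operad with finite-dimensional components, zero differential and $\P((0,3))\ne0$.
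\begin{enumerate}
\item The minimal model theorem holds for $\P$ in $\Lambda_\infty^+$ if and only if $\P((g,n))$ is a projective $\S_{n-1}$-module for all types with $n\ge1$.
\item The minimal model theorem fails for $\P$ in $\Lambda_\infty$.
\end{enumerate}
In particular, in either range the theorem holds if and only if $\P$ is graph-projective.
\end{theorem}

Since nothing is assumed about the compositions in $\P$, we need a way to solve the master equation for an arbitrary $\P$. We use gauge transformations that involve no denominators. They let us prescribe the amplitudes of graphs with one leg, and we then attach several copies of these graphs to a non-projective vertex.

\subsection{Algebras with prescribed amplitudes}
\begin{lem}\label{gauge}
Let $S$ solve \textup{(\ref{QME})} in a modular operad $\A$. Let $\rho\in\A((0,3))$ be odd, and suppose that all one-edge compositions among $\rho$ and $d\rho$, including loops, vanish. Put $R=\sum_{\alpha\in\S_3}\alpha\rho$. Then there is a solution $S-dR+S'$, where $S'$ is a sum of compositions along trees with one vertex decorated by $S$ and at least one by $R$.
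\end{lem}
\begin{proof}
It suffices to treat the universal example over $\Z[1/2]$. It is obtained from $\F\overline\Comm$ by freely adjoining $\rho$ and $d\rho$, and then killing every graph that has an edge with both ends at new vertices. Its components are coinvariants of signed permutation modules over $\Z[1/2]$, so they are torsion-free. We may therefore verify (\ref{QME}) over $\QQ$.

Over $\QQ$ apply the gauge transformation generated by $R$; cf.\ \cite[Section 4.1]{CL}. Since $\Delta R=\{R,dR\}=0$, it gives the solution
\[
-dR+\sum_{m\ge0}\frac{1}{m!}\ad_R^m(S).
\]
The element $\ad_R^m(S)$ is a sum over trees in which $m$ vertices decorated by $R$ are attached to one decorated by $S$. These $m$ vertices are distinguished by their numbered legs, and $\ad_R$ is even. So each tree occurs $m!$ times with the same sign, and the solution is defined over $\Z[1/2]$.
\end{proof}

Fix homogeneous $\pi\in\P((0,3))$ and $c\in\C((0,3))$ with $c(\pi)=1$. Call a graph \emph{rigid} if all its vertices have type $(0,3)$, and it has no loops and no nontrivial automorphisms. For a rigid graph $\Gamma$, order the half-edges at each vertex, and let $\tau_\Gamma\in\O$ be $\Gamma$ decorated by $c$ at every vertex. This is a cycle, because $dc=0$.

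For all large $m$ there is a connected simple cubic graph with $2m$ vertices and trivial automorphism group \cite{MW}. Its genus is $m+1$. Subdividing an edge and attaching a leg gives a rigid graph with $2m+1$ vertices and $3m+1$ edges. Thus there are rigid graphs of even genus without legs. There are also infinitely many rigid graphs with one leg for each parity of $\tau_\Gamma$.

Let $\Gamma$ be of one of these two kinds. Choose a spanning tree and a root vertex, taking the root to be the vertex with the leg if there is one. For each half-edge $a$, including the leg, take a complex $N_a$ with basis $\eta_a$ and $y_a=d\eta_a$. For an edge $\{a,a'\}$ make $N_a$ and $N_{a'}$ dual, so that $\langle\eta_a,y_{a'}\rangle$ and $\langle y_a,\eta_{a'}\rangle$ are $\pm1$. All other products on $N_\Gamma=\bigoplus_aN_a$ are zero. Label every half-edge $a$ by $\eta_a$, except that on each edge outside the tree one of the two half-edges is labelled $y_a$. Let $\rho_v\in N_\Gamma^{\otimes3}$ be the product of the labels at the vertex $v$.

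We choose the parities so that every $\pi\otimes\rho_v$ is odd. Working from the leaves, adjust the parity on the edge or leg that points towards the root. If there is no leg, the condition at the root follows from the others, because the number of vertices and the number of edges outside the tree are both even.

\begin{lem}\label{amplitudes}
Let $\Gamma_1,\dots,\Gamma_r$ be pairwise non-isomorphic graphs as above, and let $V$ contain the orthogonal sum of the $N_{\Gamma_j}$. Let $A$ be a solution of \textup{(\ref{QME})} in $\P\otimes\E(V)$ with $A_{0,3}=0$. Let $f:\O\to\E(V)$ be obtained from $A$ by applying Lemma \ref{gauge} to each $\pi\otimes\rho_v$ in turn.
\begin{enumerate}
\item If each $\Gamma_j$ has one leg, then $f(\tau_{\Gamma_j})=d(\pm\eta_j+\nu_j)$. Here $\eta_j$ is the label of the leg, and $\nu_j$ lies in the sum of the $N_a$ over internal half-edges.
\item If $r=1$ and $\Gamma_1$ has no legs, let $\tau$ be obtained from $\tau_{\Gamma_1}$ by cutting an edge outside the tree. Then $f(\tau)=d\phi$ for a tensor $\phi\in V\otimes V$ whose contraction is $\pm1$.
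\end{enumerate}
\end{lem}
\begin{proof}
Lemma \ref{gauge} applies because the graphs have no loops. The terms $S'$ have weight at least two, so
\[
f(c)=d\sigma,\qquad \sigma=\sum_v\sum_{\alpha\in\S_3}\pm c(\alpha\pi)\,\alpha\rho_v .
\]
Expand $f(\tau_{\Gamma_j})$ accordingly. A nonzero term lying in the complex of the leg of $\Gamma_{j'}$ determines a map $\Gamma_j\to\Gamma_{j'}$ that is bijective at each vertex and respects edges and legs. Such a map is a covering, and it has degree one since there is one leg. By rigidity it is the identity.

It remains to contract the $d\rho_v$ along $\Gamma_j$. At each vertex one $\eta$ is replaced by $y$. A nonzero term needs exactly one replacement on each edge of the tree and none on the other edges. By counting, the root makes its replacement on the leg, and then every other vertex makes it on the edge towards the root. The result is $\pm d\eta_j$. The rest of $f(\tau_{\Gamma_j})$ is a cycle in the internal $N_a$, and hence a boundary. This proves (1).

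For (2), obtain $\phi$ by placing $\sigma$ at the root and $f(c)$ at the other vertices. The same argument leaves a single term in its contraction, equal to $\pm1$.
\end{proof}

\subsection{Detecting a non-projective module}
Consider a Young subgroup $K=\S_{\lambda_1}\times\dots\times\S_{\lambda_r}\subset\S_m$, with all $\lambda_j\ge2$, acting on the first $|\lambda|=\sum\lambda_j$ letters. Given complexes $D_j$ with bases $\eta_j,d\eta_j$ of arbitrary parities, form the $K$-complex $\D=\bigotimes_jD_j^{\otimes\lambda_j}$. Let $\D_e$ be its part with $e$ factors $\eta$. Then $\D_0$ is a product $\chi$ of trivial and sign characters, every such product arises, and $\cdots\to\D_2\to\D_1$ is a resolution of $\chi$.

Let $W$ be a free resolution of $\kk$ over $K$. For an $\S_m$-module $M$ and $i\geq1$, a comparison map $\psi:W\otimes\chi\to\D_{\ge1}$ induces
\[
\psi_*:H_i(K;M\otimes\chi)\to H_{i+1}\bigl((M\otimes\D)_K\bigr).
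\]

\begin{lem}\label{young}
If $M$ is finite-dimensional and not projective, then $\psi_*\ne0$ for some $K$, $\chi$ and $i\ge1$.
\end{lem}
\begin{proof}
The Schur algebra $S(m,m)$ has finite global dimension \cite{AB,Don}. The Schur functor to $\S_m$-modules is exact and essentially surjective, and it takes projectives to summands of sums of Young permutation modules \cite[Chapter 6]{Gr}. So every finite-dimensional $\S_m$-module has a finite resolution by such summands. If $H_{>0}(K;M)$ vanished for all Young subgroups $K$, then $M$ would have finite projective dimension. It would then be projective, since a group algebra is self-injective.

We can therefore choose $i\ge1$ minimal such that $H_i(K;M\otimes\chi)\neq0$ for some $(K,\chi)$. For this $i$, choose such a pair with $K$ minimal. Consider the spectral sequence
\[
E^1_{a,b}=H_b(K;M\otimes\D_{a+1})\Longrightarrow H_{a+b}(K;M\otimes\chi).
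\]
Each $\D_e$ is a sum of modules induced from such characters of Young subgroups, and for $e=1$ these subgroups are proper in $K$. By Shapiro's lemma $E^1_{a,b}=0$ for $0<b<i$, and $E^1_{0,i}=0$. Hence the edge map to $E^2_{i,0}$, which is $\psi_*$, is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessity}]
(1) Sufficiency is Corollary \ref{sufficient}. For necessity, suppose that some $M=\C((g,n))$ is not projective over $\S_{n-1}$. Choose its type with least weight, and then with least genus. Note that $n\ge p+1\geq4$. In a graph of type $(g,n)$ with an edge, all vertex types come earlier in this order. By Lemma \ref{chain}, $\O^e((g,n))$ is projective over $\S_{n-1}$ for $e\ge1$. Take $K\subset\S_{n-1}$, $\chi$ and $i$ from Lemma \ref{young}, and a homogeneous cycle $x^0\in W_i\otimes_K(M\otimes\chi)$ with $\psi_*[x^0]\ne0$.

\emph{The algebra.} Choose pairwise non-isomorphic rigid graphs $\Gamma_1,\dots,\Gamma_r$ with one leg, of genera $g_j$, and let $L_j$ be the complex on the leg of $\Gamma_j$. By Lemma \ref{amplitudes}, $d\eta_j$ has the parity of $\tau_{\Gamma_j}$. We may therefore choose the graphs so that $\ell\otimes L_j=D_j$. Let $V$ consist of the $N_{\Gamma_j}$, complexes $L_j^\vee$ dual to the $L_j$, and pairs of dual cycles $u_l,u_l^\vee$ for $|\lambda|<l\le n$. These pairs span $H(V)$.

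Choose a homogeneous functional $\varphi$ on $(M\otimes\D)_K$ that vanishes on boundaries and is nonzero on $\psi_*[x^0]$. View it as a $K$-map from $M$ to the cycles of $\bigotimes_j(L_j^\vee)^{\otimes\lambda_j}$. Tensor it with $\mathbf u=u_{|\lambda|+1}\otimes\dots\otimes u_n$, choosing the parity of $u_n$ to make the result even, and sum over $\S_n/K$. We obtain an $\S_n$-map $A:M\to V^{\otimes n}$. It solves (\ref{QME}), because its values are cycles in a tensor power of an isotropic subcomplex. Let $f$ be the algebra obtained from $A$ by Lemma \ref{amplitudes}.

Any proper composition involving $A$ has greater weight or greater genus than $(g,n)$. So every term of $f(\O((g,n)))$ either is a value of $A$ on $M$ or has all its factors in the $N_{\Gamma_j}$. In particular $t^{\otimes n}$ kills $f(\O((g,n)))$.

\emph{The invariant.} Put
\[
X_1(\A)=W\otimes_K\bigl(\A((g,n))\otimes\chi\bigr),\qquad
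X_2(\A)=\Hom_K\Bigl(W\otimes\chi,\ \bigotimes_j\bigl(\ell\otimes\A((g_j,1))\bigr)^{\otimes\lambda_j}\Bigr),
\]
and $Z(\A)=\A((g+\sum\lambda_jg_j,\,n-|\lambda|))$. The product is evaluation, followed by glueing to the first $|\lambda|$ legs.

Extend $x^0$ to a cycle $x_1=\sum_ex^e$ with $x^e\in W_{i+e}\otimes_K(\O^e\otimes\chi)$. This is possible because $i\geq1$ and the $\O^e$ with $e\ge1$ are projective. Let $x_2$ be the augmentation $W_0\otimes\chi\to\chi$, followed by the identification of $\chi$ with the line $\bigotimes_j(\ell\otimes\tau_{\Gamma_j})^{\otimes\lambda_j}$. Then $x_2$ is a cycle, and $x_1x_2=0$ because $x_2$ vanishes on $W_{>0}$.

The cycle $f(x_1)$ is exact, since $t^{\otimes n}$ kills it. A primitive $\xi$ of $f(x_2)$ is given, up to signs, by $\psi$ followed by the chain maps $\eta_j\mapsto\pm\eta_j+\nu_j$. Only the values of $A$ contribute to the coefficient of $\mathbf u$ in $f(x_1)\xi$, and their factors are orthogonal to the $\nu_j$. Of the cosets in $\S_n/K$ only the trivial one contributes, since the $u_l$ and the $L_j^\vee$ are all distinct. The coefficient is therefore $\pm\varphi(\psi_*[x^0])$, and $\omega(f)\neq0$.

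If $f'$ were a minimal model, then $f'(x_2)$ would be exact in $X_2(\E(H(V)))$. It has cochain degree zero, and the differential of this complex raises cochain degree. So $f'(x_2)=0$ and $\omega(f')=0$, contradicting Lemma \ref{secondary}.

(2) Apply Lemma \ref{amplitudes}(2) with $V=N_{\Gamma_1}$ and $A=0$, and let $\tau$ have type $(g,2)$. Put
\[
X_1=\kk,\qquad X_2(\A)=C^*\bigl((\ell\otimes\A((g,2)))^{\otimes p}\bigr),\qquad Z(\A)=\A((pg+1,0)).
\]
The product glues the $p$ factors into a necklace and evaluates on the generator of $H_{p-1}(\Z_p;\kk)$. Take $x_1=1$ and $x_2=\upsilon_0\tau^{\otimes p}$, so that $x_1x_2=0$. Since $V$ is contractible, $\omega(f)$ is defined.

The tensor $\phi$ defines an endomorphism of $V$ with supertrace $\pm1$, which is therefore even. By Lemma \ref{power}, $\omega(f)$ is a nonzero multiple of
\[
\str(\phi^p)=\str(\phi)^p=\pm1 .
\]
Any structure on $H(V)=0$ kills $x_2$ and so has $\omega=0$. Thus $V$ has no minimal model.

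The last assertion of the theorem follows from (1), (2), Lemma \ref{chain} and Theorem \ref{main}.
\end{proof}

\begin{rem}
For the trivial modular extension of a cyclic operad, the condition in (1) says that the underlying operad has projective components. In every odd characteristic it holds for $\Ass$. It fails for $\Comm$ and $\Lie$, whose components of arity $p$ have dimension prime to $p$.
\end{rem}

\section{Denominators of the Feynman expansion}\label{denominators}
We return to $\kk=\QQ$. Call an $\F\P$-algebra $V$ with a canonical Hodge decomposition \emph{integral} if $\P$ and $V$ contain lattices on which all differentials, compositions and structure maps, the inner product, and the operators $s,t$ are defined.

\begin{theorem}
For an integral algebra the maps $\M_g\cdot m_{g,n}$ given by \textup{(\ref{formula})} are integral. For $g\ge2$ no smaller positive integer has this property for all integral quantum $L_\infty$-algebras, even if other minimal models are allowed.
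\end{theorem}
\begin{proof}
Over $\QQ$ we have $N^{-1}=1/|\Aut(G)|$, so the first statement follows from Lemma \ref{mink}.

For the second we use contractible algebras. Their minimal models are unique. Indeed, let $\mathsf B\A$ be the quotient of $\bv\A$ by the graphs with an edge labelled $t$. Filtering by the number of edges shows that $\mathsf B$ preserves quasi-isomorphisms over $\QQ$. For a generator $x$ of $\O=\F\overline\Comm$, the element $\kappa(x)$ is a cycle in $\mathsf B\O$. A map $f':\O\to\E(0)$ takes it to $f'(x)\in\E(0)=\mathsf B\E(0)$. So the homotopy class of $f'$ determines $f'$.

It remains to find, for each prime $p\le g+1$, a contractible integral algebra for which the denominator of $m_{g,0}$ is divisible by the $p$-part of $\M_g$.

For $p=2$ let $V$ have dual basis vectors $\eta$ and $y=d\eta$, with $y$ even, and take only $S_{0,2g}=y^{\otimes2g}$. The one contributing graph of type $(g,0)$ is a vertex with $g$ loops. So $m_{g,0}=\pm1/(2^gg!)$, and the exponent of $2$ is $\sum_{i\geq0}\lfloor g/2^i\rfloor$.

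For odd $p$ write $g=a(p-1)+b$ with $0\le b<p-1$. Let $V$ have even basis vectors $y,\bar y$ and odd basis vectors $\eta,\bar\eta$ dual to them, with $d\eta=\bar y$ and $d\bar\eta=y$. Let $S$ be the sum of $y^{\otimes ap}$ in genus $b$ and $\bar y^{\otimes p}$ in genus $0$. The propagator pairs $y$ only with $\bar y$. A contributing vacuum graph with $l$ vertices of the first kind therefore has $la$ vertices of the second kind, and weight $l(2g-2)$. In genus $g$ this forces $l=1$. There is exactly one such graph with vertices of two kinds, and its automorphism group is $\S_p\wr\S_a$. Hence $m_{g,0}=\pm1/(p!^a\,a!)$, and the exponent of $p$ is
\[
\sum_{i\ge0}\lfloor a/p^i\rfloor=\sum_{i\ge0}\bigl\lfloor g/(p^i(p-1))\bigr\rfloor .\qedhere
\]
\end{proof}

\end{document}
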